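\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
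\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\conj}[2]{{}^{#1}\!#2}


\begin{document}

\title[Incompressibility via Euler characteristics]
{Incompressibility of Weil transfers\\
of generalized Severi-Brauer varieties\\
via Euler characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Central simple algebras, Severi-Brauer varieties, Weil transfer,
canonical dimension, incompressibility, Riemann-Roch theorem}
\subjclass[2020]{14C25, 14C40, 16K50}

\begin{abstract}
We give a short proof of the theorem of N.~Karpenko and Z.~Reichstein on the
$p$-incompressibility of Weil transfers of generalized Severi-Brauer
varieties. To a self-correspondence of such a variety we attach a polynomial
in two variables whose coefficients are Euler characteristics. Counting the
orbits of a $p$-group gives congruences for these coefficients. By the
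Riemann-Roch theorem, they force the two multiplicities of the correspondence
to agree modulo $p$. The proof works over any field. It uses no motives, no
induction, and no previously known case of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, $Z/k$ be a Galois extension of degree $p^r$, and $D$ be
a central division $Z$-algebra of degree $p^n$. Suppose that $D$ is
\emph{balanced}, i.e., that the subgroup of $\Br(Z)$ generated by $[D]$ is
stable under $\Gal(Z/k)$. A theorem of Karpenko and
Reichstein~\cite[Theorem 11.2]{KR} says that the Weil transfer
$R_{Z/k}\SB(D,p^i)$ of the generalized Severi-Brauer variety $\SB(D,p^i)$ is
$p$-incompressible for $0\leqslant i\leqslant n$. This is the main theorem
behind their formula for the essential $p$-dimension of an irreducible
character of a finite group.

For $Z=k$ and $i=0$ the theorem goes back to Karpenko~\cite{K95,K00}, who
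used Quillen's computation of the $K$-theory of $\SB(D)$; other proofs are
in~\cite{M03} and~\cite{upper}. For $Z=k$ and arbitrary $i$ it was proved
in~\cite[Theorem 4.3]{upper} by the theory of upper motives, after a special
case had been settled by Mathews~\cite{mathews}. Quadratic extensions were
studied in~\cite{qweil}. The proof in~\cite{KR} is an induction on $r+n$
which takes the case $Z=k$ as known. It relies on the Krull-Schmidt principle
for Chow motives, motivic decompositions of isotropic flag varieties, the
Weil transfer of motives, and the structure theorem for upper motives of
outer groups~\cite{outer}. The theorem was later extended to products and to
separable extensions in~\cite{products}. We know of no earlier proof that
avoids motivic decompositions, even for $Z=k$ and general $i$.

In this paper we prove the theorem directly, for all $r$, $n$ and $i$ at
once. Apart from basic facts about central simple algebras and Galois
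descent, the only tool is the Hirzebruch-Riemann-Roch formula, recalled in
Section~\ref{sect.prel}. Sections~\ref{sect.balanced} and~\ref{sect.poly}
contain three elementary lemmas. The main step is in
Section~\ref{sect.bundles}. There we take $p^i$ copies of a tautological
bundle from each of the $p^r$ geometric factors of the Weil transfer. The
top Chern class of their sum is, up to sign, the class of a point, so it
detects the multiplicities of a correspondence. On the other hand, the
summands are permuted freely by a group of order $p^{r+i}$, and this improves
the usual divisibility of Euler characteristics by the index $p^n$ to
divisibility by $p^{r+i+n}$. The latter number exceeds the dimension of the
variety, and the theorem follows in Section~\ref{sect.main}. In
Section~\ref{sect.cons}, which is not needed for the proof, we recall how the
application to characters is obtained.

Several ingredients are borrowed. Proving incompressibility by comparing the
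two multiplicities of a correspondence is Karpenko's method~\cite{K00,upper}.
The lemmas of Section~\ref{sect.poly} are a polynomial version of the
$K$-theoretic treatment of ordinary Severi-Brauer varieties
in~\cite{K95,K00} and~\cite[\S2]{KM}. Divisibility of Euler characteristics by
indices is familiar from index reduction formulas; see, e.g.,~\cite{MPW}.
What we believe to be new is the polynomial~\eqref{e.P}, together with the
orbit count in Proposition~\ref{prop.div}.

\section{Notation and geometric preliminaries}
\label{sect.prel}

We fix a prime $p$, a field $k$ of any characteristic, and a separable
closure $\bar k$ of $k$. A bar over a variety denotes base change to
$\bar k$. In this section $Y$ is a smooth projective geometrically integral
$k$-variety of dimension $d$.

\subsection{Canonical dimension}
\label{sect.cd}

The \emph{canonical $p$-dimension} $\cd_p(Y)$ is the least integer $c$ with
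the following property: for every field $K/k$ with $Y(K)\neq\emptyset$ there
are a finite extension $K'/K$ of degree prime to $p$ and a field
$k\subset K_0\subset K'$ such that $Y(K_0)\ne\emptyset$ and
$\trdeg_k(K_0)\leqslant c$. Requiring $K'=K$ defines $\cd(Y)$. Taking for
$K_0$ the residue field of a point, we see that
$\cd_p(Y)\leqslant\cd(Y)\leqslant d$. One calls $Y$
\emph{$p$-incompressible} if $\cd_p(Y)=d$.

By a \emph{prime correspondence} on $Y$ we mean a closed integral
$k$-subvariety $W\subset Y\times Y$ of dimension $d$. Its
\emph{multiplicities} $\mu_1(W)$ and $\mu_2(W)$ are the degrees of the two
projections $W\to Y$, where a non-dominant map has degree $0$. By the
projection formula, for any $y\in Y(\bar k)$,
\begin{equation}\label{e.mult}
\mu_1(W)=\deg\bigl([\bar W]\cdot[y\times\bar Y]\bigr),\qquad
\mu_2(W)=\deg\bigl([\bar W]\cdot[\bar Y\times y]\bigr).
\end{equation}
The following criterion is standard.

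\begin{lem}\label{lem.criterion}
If $\mu_1(W)\equiv\mu_2(W)\pmod p$ for every prime correspondence $W$ on $Y$,
then $Y$ is $p$-incompressible.
\end{lem}

\begin{proof}
Let $K=k(Y)$, and let $K'$ and $K_0$ be as above. The generic point of $Y$
and a $K_0$-point of $Y$ define a morphism $\Spec K'\to Y\times Y$. Let $W$
be the closure of its image. The first projection gives inclusions
$K\subset k(W)\subset K'$, so $\dim W=d$ and $p\nmid\mu_1(W)$. Hence
$\mu_2(W)\ne0$. Thus our point $\Spec K_0\to Y$ is dominant, and
$\trdeg_k(K_0)\geqslant d$.
\end{proof}

\subsection{Euler characteristics}

Let $W$ be a prime correspondence on $Y$. For a vector bundle $F$ on
$\bar Y\times\bar Y$ we write $\chi(\bar W,F)$ for the Euler characteristic
of the restriction of $F$ to $\bar W$. The Hirzebruch-Riemann-Roch formula
says that
\begin{equation}\label{e.RR}
\chi(\bar W,F)=\deg\bigl(\ch(F)\cdot\theta_W\bigr),
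\end{equation}
where $\theta_W\in\CH(\bar Y\times\bar Y)_{\bbQ}$ is the product of
$\ch(\cO_{\bar W})$ and the Todd class of $\bar Y\times\bar Y$. All we need
to know about $\theta_W$ is that it equals $[\bar W]$ plus terms of
codimension $>d$. See~\cite[\S15.2 and Theorem 18.3]{fulton}.

\section{Balanced algebras}
\label{sect.balanced}

Let $Z\subset\bar k$ be a finite Galois extension of $k$ with group $\Gamma$.
We use a left superscript $\sigma\in\Gamma$ for the base change of an algebra,
a variety or a vector bundle along $\sigma\colon Z\to Z$.

\begin{lem}\label{lem.balanced}
Suppose that $\Gamma$ is a $p$-group and $D$ is a balanced central division
$Z$-algebra of degree $p^n$. If $\sigma_1,\dots,\sigma_l\in\Gamma$ (repetitions
allowed) and $p\nmid l$, then
$A=\conj{\sigma_1}{D}\otimes_Z\dots\otimes_Z\conj{\sigma_l}{D}$
has index $p^n$.
\end{lem}

\begin{proof}
The class $[D]$ generates a $\Gamma$-stable cyclic $p$-group
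$B\subset\Br(Z)$. The $p$-group $\Gamma$ acts trivially on $B/pB$, which has
order $1$ or $p$. Hence $[A]\equiv l[D]$ modulo $pB$, and $[A]$ also
generates $B$. Therefore $A$ and $D$ have the same splitting fields, and so
the same index.
\end{proof}

\section{Two lemmas on polynomials}
\label{sect.poly}

In this section $M$ is a power of $p$ and $R=\bbZ/M\bbZ$.

\begin{lem}\label{lem.one}
Let $0<c<M$ and $g\in R[s]$. If $f=(1-s)^c g$ lies in $R[s^p]$, then $g(1)$
is divisible by $p$.
\end{lem}

\begin{proof}
Otherwise $g(1)$ is a unit, so $g$ is invertible modulo $(1-s)^M$. Hence the
ideal $I=(1-s)^cR[s]$ is generated by $f$ and $(1-s)^M$. Both generators lie
in $R[s^p]$, the second because $j\binom Mj=M\binom{M-1}{j-1}$. Thus $I$ is
homogeneous for the grading of $R[s]$ by degree modulo $p$.

Let $h\in I$ be the homogeneous component of $(1-s)^c$ of degree $c-1$ modulo
$p$. Its leading term is $\pm c\,s^{c-1}$, which is non-zero in $R[s]$ since
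$0<c<M$. But a non-zero multiple of the monic polynomial $(s-1)^c$ has degree
at least $c$, a contradiction.
\end{proof}

\begin{lem}\label{lem.two}
Let $0\leqslant d<M$ and $P\in\bbZ[s,t]$. Assume that

\smallskip
(a) the coefficient of $s^at^b$ in $P$ is divisible by $M$ whenever
$p\nmid a+b$, and

\smallskip
(b) $P(1-u,1-v)=C(u,v)+(\text{terms of degree}>d)$, where $C$ is a form of
degree $d$, possibly zero.

\smallskip
\noindent
Then $C(u,v)\equiv\gamma\,(v-u)^d\pmod p$ for some integer $\gamma$.
\end{lem}

\begin{proof}
Substitute $t=s(1-w)$ and write
\[
P(s,s(1-w))=\sum_{l\geqslant0} f_l(s)\,w^l,\qquad
C(u,u+w)=\sum_{l=0}^d\gamma_l\,u^{d-l}w^l .
\]
The monomial $s^at^b$ becomes $s^{a+b}(1-w)^b$. So by (a), the reduction of
each $f_l$ modulo $M$ lies in $R[s^p]$. In the variables $u=1-s$ and $v=1-t$
our substitution reads $v=u+w-uw$. So by (b),
\[
\sum_{l\geqslant0} f_l(1-u)\,w^l=C(u,u+w)+(\text{terms of degree}>d).
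\]
Thus for $l\leqslant d$ we have $f_l=(1-s)^{d-l}g_l$, where $g_l\in\bbZ[s]$
and $g_l(1)=\gamma_l$. By Lemma~\ref{lem.one}, $p$ divides $\gamma_l$ for
every $l<d$. That is, $C(u,u+w)\equiv\gamma_d\,w^d\pmod p$.
\end{proof}

\section{Vector bundles on Weil transfers}
\label{sect.bundles}

Let $Z/k$, $\Gamma$ and $D$ be as in Lemma~\ref{lem.balanced}. Set
$q=|\Gamma|$ and $N=\deg D$, and let $m$ be a positive divisor of $N$. Thus
$q$, $m$ and $N$ are powers of $p$. Let $X=\SB(D,m)$ be the variety of right
ideals of reduced dimension $m$ in $D$, and let $Y=R_{Z/k}X$. Recall that
\[
Y_Z=\prod_{\sigma\in\Gamma}\conj{\sigma}{X},
\]
and that the Galois action on $Y_Z$ permutes the factors by left translation;
see~\cite[\S2.8]{BS}. In particular, $\bar Y$ is a product of $q$
Grassmannians, and
\[
d:=\dim Y=qm(N-m).
\]

\subsection{Tautological bundles}

Let $V=Z^N$, let $Q$ be the universal quotient bundle, of rank $N-m$, on the
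Grassmannian $\Gr(m,V)$, and let $S=Q^\vee$. The algebra $D$ and the variety
$X$ are the twists of $\End(V)$ and $\Gr(m,V)$ by the same $\PGL(V)$-torsor.
A scalar $\lambda\in\GL(V)$ acts on $S$ as $\lambda^{-1}$. Hence for each
$a\geqslant0$, $V^{\otimes a}\otimes\Lambda^aS$ is a $\PGL(V)$-equivariant
bundle of $\End(V)^{\otimes a}$-modules. Its twist is a vector bundle $E_a$ on
$X$ with an action of $D^{\otimes a}$.

Let $E_{\sigma,a}$ be the pull-back of $\conj{\sigma}{E_a}$ to $Y_Z$, and let
$S_\sigma$ be the pull-back to $\bar Y$ of the bundle $S$ on the
$\sigma$-th Grassmannian. By construction,

\smallskip
(i) $(\conj{\sigma}{D})^{\otimes a}$ acts on $E_{\sigma,a}$;

\smallskip
(ii) $\conj{\tau}{E_{\sigma,a}}\simeq E_{\tau\sigma,a}$ for every
$\tau\in\Gamma$;

\smallskip
(iii) over $\bar k$, $E_{\sigma,a}$ is a direct sum of $N^a$ copies of
$\Lambda^aS_\sigma$.

\smallskip
Now consider the $p$-group $T=\Gamma\times\bbZ/m\bbZ$ and the vector bundle
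\[
\cS=\bigoplus_{(\sigma,j)\in T}S_\sigma
\]
of rank $d$ on $\bar Y$. Any $m$ linearly independent vectors of $V$ give a
section of $Q^{\oplus m}$ whose zero scheme is one reduced point of
$\Gr(m,V)$, namely their span. Taking the product over $\Gamma$, we see that
\begin{equation}\label{e.point}
c_d(\cS^\vee)=[y]\quad\text{for a point }y\in Y(\bar k).
\end{equation}

\subsection{The polynomial of a correspondence}

For a prime correspondence $W$ on $Y$ we define
\begin{equation}\label{e.P}
P_W(s,t)=\sum_{a,b=0}^d
\chi\bigl(\bar W,\Lambda^a\cS\boxtimes\Lambda^b\cS\bigr)\,(-s)^a(-t)^b
\in\bbZ[s,t].
\end{equation}
The next two propositions verify the two hypotheses of Lemma~\ref{lem.two}.

\begin{prop}\label{prop.div}
If $p\nmid a+b$, then $\chi(\bar W,\Lambda^a\cS\boxtimes\Lambda^b\cS)$ is
divisible by $qmN$.
\end{prop}

\begin{proof}
For a function $\alpha\colon T\to\bbZ_{\geqslant0}$ let $|\alpha|$ be the sum
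of its values, and set
\[
\Lambda^\alpha=\bigotimes_{(\sigma,j)\in T}\Lambda^{\alpha(\sigma,j)}S_\sigma,
\qquad
F_\alpha=\bigotimes_{(\sigma,j)\in T}E_{\sigma,\alpha(\sigma,j)} .
\]
Since $\Lambda^a\cS=\bigoplus_{|\alpha|=a}\Lambda^\alpha$, our Euler
characteristic is the sum of the integers
\[
e(\alpha,\beta)=\chi(\bar W,\Lambda^\alpha\boxtimes\Lambda^\beta)
\]
over all pairs $(\alpha,\beta)$ with $|\alpha|=a$ and $|\beta|=b$. By (iii)
and flat base change,
\begin{equation}\label{e.descent}
N^{a+b}\,e(\alpha,\beta)=\chi(W_Z,F_\alpha\boxtimes F_\beta),
\end{equation}
where dimensions on the right are taken over $Z$.

By (i), the cohomology groups of $F_\alpha\boxtimes F_\beta$ on $W_Z$ are
modules over a tensor product $A$ of $a+b$ conjugates of $D$. The dimension of
an $A$-module is a multiple of $\deg(A)\ind(A)$, which equals
$N^{a+b}\cdot N$ by Lemma~\ref{lem.balanced}. Hence $N$ divides every
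$e(\alpha,\beta)$.

The group $T$ acts on the pairs $(\alpha,\beta)$ by simultaneous left
translation, and $e$ is constant on the orbits. Indeed, an element of
$\bbZ/m\bbZ$ only reorders the tensor factors. By (ii), an element of $\Gamma$
replaces $F_\alpha\boxtimes F_\beta$ by a Galois conjugate, and this does not
change the right side of~\eqref{e.descent}, because $W$ is defined over $k$.

Finally, the action is free. If a subgroup $H\subset T$ fixes
$(\alpha,\beta)$, then $\alpha$ and $\beta$ are constant on the cosets $Hx$,
so $|H|$ divides $a+b$. As $H$ is a $p$-group, it is trivial. Thus every orbit
has $qm$ elements and contributes a multiple of $qmN$ to the sum.
\end{proof}

\begin{prop}\label{prop.RR}
We have $P_W(1-u,1-v)=C(u,v)+(\text{terms of degree}>d)$, where $C$ is a form
of degree $d$ with $C(0,1)=\mu_1(W)$ and $C(1,0)=\mu_2(W)$.
\end{prop}

\begin{proof}
Let $\xi_1,\dots,\xi_d$ and $\eta_1,\dots,\eta_d$ be the Chern roots of the
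pull-backs of $\cS^\vee$ to $\bar Y\times\bar Y$ along the first and the
second projection. By~\eqref{e.RR},
\[
P_W(s,t)=\deg\Bigl(\theta_W\cdot
\prod_{j=1}^d(1-se^{-\xi_j})(1-te^{-\eta_j})\Bigr).
\]
Put $s=1-u$ and $t=1-v$, and grade $\CH(\bar Y\times\bar Y)_{\bbQ}[u,v]$ by
codimension plus degree in $u,v$. Up to terms of higher degree, the factors
above are $[\bar W]$, $u+\xi_j$ and $v+\eta_j$. Their product has degree $3d$,
and the map $\deg$ picks out the part of codimension $2d$. This gives the
required expansion, with
\[
C(u,v)=\deg\Bigl([\bar W]\cdot\prod_{j=1}^d(u+\xi_j)(v+\eta_j)\Bigr).
\]
The coefficient of $v^d$ in $C$ is $\deg([\bar W]\cdot\xi_1\cdots\xi_d)$,
which is $\mu_1(W)$ by~\eqref{e.point} and~\eqref{e.mult}. In the same way,
the coefficient of $u^d$ is $\mu_2(W)$.
\end{proof}

\section{The incompressibility theorem}
\label{sect.main}

\begin{thm}[{Karpenko-Reichstein~\cite[Theorem 11.2]{KR}}]\label{main}
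Let $k$ be any field, $Z/k$ be a Galois extension of degree $p^r$, and $D$ be
a balanced central division $Z$-algebra of degree $p^n$, where
$r,n\geqslant0$. Then $Y=R_{Z/k}\SB(D,p^i)$ is $p$-incompressible for every
$0\leqslant i\leqslant n$.
\end{thm}

\begin{proof}
Set $q=p^r$, $m=p^i$, $N=p^n$ and $M=qmN$. Then
\[
d=\dim Y=qm(N-m)<M .
\]
Let $W$ be a prime correspondence on $Y$. By Propositions~\ref{prop.div}
and~\ref{prop.RR}, Lemma~\ref{lem.two} applies to $P_W$ and gives
\[
\mu_2(W)=C(1,0)\equiv(-1)^d\,C(0,1)=(-1)^d\mu_1(W)\pmod p .
\]
The sign can be dropped, since $N-m$ is even when $p$ is odd. The theorem now
follows from Lemma~\ref{lem.criterion}.
\end{proof}

\begin{example}
Let $Z=k$ and let $Y$ be the conic of a quaternion division algebra. Then
$d=1$, $M=2$ and $\cS=\cO(-1)$. For the diagonal $W$ we find $P_W=1-st$ and
$C=u+v$.
\end{example}

\begin{remark}
The assumption that $D$ is balanced was used only through the conclusion of
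Lemma~\ref{lem.balanced}. It cannot simply be omitted. In Merkurjev's
counterexample~\cite[Example 11.5]{KR}, $\Gamma=\{1,\sigma\}$ and $D$ is a
division algebra of degree $8$ with $[D]=[A]+2[\conj{\sigma}{A}]$, where
$\deg A=4$. Here $[D]+2[\conj{\sigma}{D}]=[A]$, so a product of three
conjugates of $D$ has index less than $8$.
\end{remark}

\section{Some consequences of Theorem~\ref{main}}
\label{sect.cons}

The results of this section are Corollary 12.1, Theorem 8.4 and Corollary
12.3(a) of~\cite{KR}. We include condensed versions of the deductions given
there, so that the whole route to the formula for characters can be read in
one place. We write $x_p$ for the largest power of $p$ dividing a positive
integer $x$.

\begin{cor}\label{cor.cd}
Let $Z/k$ be a Galois extension of any finite degree $q$, $D$ be a balanced
central division $Z$-algebra of any degree $N$, and $m$ be a positive divisor
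of $N$. Then
\[
\cd_p R_{Z/k}\SB(D,m)=q_p\,m_p\,(N_p-m_p).
\]
\end{cor}

\begin{proof}
Choose a finite Galois extension $L/k$ which contains $Z$ and splits $D$. Let
$k'$ be the fixed field of a Sylow $p$-subgroup of $\Gal(L/k)$, and let
$Z'=Zk'$. Then $[Z':k']=q_p$, the degree $[Z':Z]$ is prime to $p$, and
$[L:Z']$ is a power of $p$. So the division algebra $D'$ underlying $D_{Z'}$
has degree $N_p$. It is balanced over $k'$.

Let $K/k'$ be a field extension and $KZ'$ be a compositum over $k'$. The
variety $Y=R_{Z/k}\SB(D,m)$ has a $K$-point if and only if every conjugate of
$D$ has index dividing $m$ over $KZ'$. As $D$ is balanced, this means that
$\ind(D'_{KZ'})$ divides $m_p$. The same condition describes when
$Y'=R_{Z'/k'}\SB(D',m_p)$ has a $K$-point. Hence
$\cd_p(Y_{k'})=\cd_p(Y')$. A finite extension of the base field of degree
prime to $p$ does not change $\cd_p$~\cite[Proposition 1.5(2)]{M09}, so it
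remains to apply Theorem~\ref{main} to $Y'$.
\end{proof}

Now let $k$ have characteristic $0$ and let $G$ be a finite group. Let $A$ be
a simple factor of $k[G]$, with center $Z$ and underlying division algebra $D$
of degree $N$. It corresponds to a Galois orbit $\psi_1,\dots,\psi_q$ of
absolutely irreducible characters of Schur index $N$, and
$Z\simeq k(\psi_1)$ is an abelian extension of $k$ of degree $q$. A character
of the form $\psi=m(\psi_1+\dots+\psi_q)$ with $m\mid N$ is called
\emph{irreducible over $k$}; we set $X_\psi=R_{Z/k}\SB(D,m)$. If $\psi$ is a
sum of such characters belonging to distinct simple factors of $k[G]$, then
$X_\psi$ denotes the product of the corresponding varieties. The numbers
$\ed(\psi)$ and $\ed_p(\psi)$ are defined like $\cd(Y)$ and $\cd_p(Y)$ in
Section~\ref{sect.cd}, with the condition $Y(K)\neq\emptyset$ replaced by the
condition that $\psi$ is the character of a representation over $K$.

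\begin{cor}
(a) A character $\psi$ as above can be realized over $K/k$ if and only if
$X_\psi(K)\ne\emptyset$. Hence $\ed(\psi)=\cd(X_\psi)$ and
$\ed_p(\psi)=\cd_p(X_\psi)$.

\smallskip
(b) If $\psi=m(\psi_1+\dots+\psi_q)$ is irreducible over $k$, then
$\ed_p(\psi)=q_p\,m_p\,(N_p-m_p)$.
\end{cor}

\begin{proof}
(a) Using the central idempotents of $k[G]$, we may assume that $\psi$ is
irreducible over $k$. A representation over $K$ with character $\psi$ is the
same as a right $A\otimes_kK$-module of constant rank $m\deg A$ over
$Z\otimes_kK$. By Morita equivalence, one exists if and only if there is a
right $D\otimes_kK$-module of constant rank $mN$. Since $D\otimes_kK$ is
semisimple and $m\leqslant N$, such a module is isomorphic to a right ideal.
The right ideals of this rank are the $K$-points of $X_\psi$.

\smallskip
(b) By (a) and Corollary~\ref{cor.cd}, it suffices to check that $D$ is
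balanced. We argue as in~\cite[\S4]{KR}. By the Brauer-Witt
theorem~\cite[Corollary 3.11]{yamada}, there is a root of unity $\zeta$ such
that $[D]$ is represented by a $2$-cocycle of $\Gal(Z(\zeta)/Z)$ with values
in $\langle\zeta\rangle$. Lift $\sigma\in\Gal(Z/k)$ to the abelian extension
$Z(\zeta)/k$. The lift commutes with $\Gal(Z(\zeta)/Z)$ and sends $\zeta$ to
some power $\zeta^l$. It therefore raises the cocycle to the $l$th power, and
$[\conj{\sigma}{D}]=l[D]$.
\end{proof}

\end{document}
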